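\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tO}{\tilde O}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MoM}{\mathrm{MoM}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\TriPPR}{\texttt{TriPPR}}
\newcommand{\GPush}{\textup{\texttt{GuidedPush}}}
\newcommand{\GPPR}{\textup{\texttt{GuidedPPR}}}

\title{Tight Instance-Optimality of Personalized PageRank\\ in Directed and Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

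\begin{document}
\maketitle

\begin{abstract}
The Personalized PageRank (PPR) $\pi(s,t)$ is the probability that a random walk from $s$, stopped with probability $\alpha$ before each step, ends at $t$. We study its estimation within relative error $\eps$ in a graph of unknown size, accessed through adjacency lists. Bertram, Jensen, Thorup, Wang, and Yan recently gave an algorithm that is instance-optimal up to polylogarithmic factors. Their result assumes that the graph is directed and that $\alpha$ and $\eps$ are constants.

We remove all three assumptions and determine the best possible instance-optimality ratio. In undirected graphs it is $\tilde\Theta(1/(\alpha\eps))$, for both time and queries. In directed graphs it is $\tilde\Theta(1/\alpha+1/\eps)$ for queries, and also for time when either parameter is constant.

In particular, for constant $\alpha$ and $\eps$ we get the first instance-optimal algorithm for undirected graphs. There, every algorithm designed for directed graphs can be a factor $\tilde\Omega(n^{1/3})$ from optimal, whichever endpoint it starts from. Our main tool is a push procedure that uses random walks to decide where to push.
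\end{abstract}

\section{Introduction}

An $\alpha$-discounted random walk stops with probability $\alpha$ before each step, and otherwise follows a uniformly random outgoing edge. The probability $\pi(s,t)$ that such a walk from $s$ stops at $t$ is the \emph{Personalized PageRank} (PPR), a standard measure of proximity in networks. The \emph{single-pair PPR problem} asks for an estimate $\hat\pi$ with $|\hat\pi-\pi(s,t)|\le\eps\pi(s,t)$.

The cost of this task varies greatly between instances. Some require reading the whole graph, while others are settled by a few edges near $s$ and $t$. In this paper we determine how close one algorithm can come to the optimal cost on every instance.

\subsection{Instance-Optimality}

Fix $\alpha$, $\eps$, and a class of graphs, directed or undirected. An algorithm is \emph{good} if, on every instance in the class, it returns a valid estimate with probability at least $2/3$. For an instance $(G,s,t)$, let $\OPT$ be one plus the infimum, over good algorithms, of the expected number of queries on that instance. The infimum includes \emph{instance-smart} algorithms, which are tailored to $G$ but must remain correct on all other inputs. An algorithm has \emph{instance-optimality ratio} $R$ if its expected cost is always at most $R\cdot\OPT$.

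The notion is due to Fagin, Lotem, and Naor~\cite{FLN03}; see~\cite{GKN20} for its connection to certificate complexity. Positive results for graphs include bidirectional Dijkstra~\cite{HHR25} and PageRank estimation~\cite{TW25}.

Unlike a worst-case upper bound, instance-optimality does not pass to subclasses. If the input is promised to be undirected, an instance-smart algorithm has fewer inputs to rule out. Thus $\OPT$ can drop, and become harder to match.

\subsection{Personalized PageRank (PPR)}

\paragraph{Worst-case and average-case complexity.}
The basic tools are Monte Carlo sampling, forward push~\cite{ACL06}, and backward push~\cite{ABC08}. Lofgren, Banerjee, and Goel combined them into bidirectional estimators for directed~\cite{LBG16} and undirected~\cite{LBG15} graphs. For constant $\alpha$ and $\eps$, tight bounds are known for both classes~\cite{BJT25,BJ26}.

\paragraph{Instance-optimality.}
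The closest work is by Bertram, Jensen, Thorup, Wang, and Yan~\cite{BJT26}. Their algorithm \TriPPR{} pushes from both endpoints and bridges the gap with random walks. When the number $n$ of vertices is unknown, it has polylogarithmic ratio in directed graphs, for constant $\alpha$ and $\eps$.

\paragraph{Dependence on $\alpha$.}
Applications such as local clustering use small $\alpha$. Recent papers reduce or remove the factor $1/\alpha$ in the time to compute an approximate PPR vector in an undirected graph~\cite{WY26,CWY26,LXYZ26}. One might therefore hope for instance-optimality independently of $\alpha$. We show that this is impossible.

\subsection{Main contributions}

Throughout, $\alpha,\eps\in(0,1/2]$, and $\tO$ hides factors polylogarithmic in $n/(\alpha\eps)$. Nothing depending on $\pi(s,t)$ is hidden, and $\pi(s,t)$ may be exponentially small.

\begin{theorem}\label{thm:upper}
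For each class there is a good algorithm $\GPPR$, which does not know $n$, with the following expected cost on every instance.
\begin{enumerate}
\item In undirected graphs, it takes $\tO(\OPT/(\alpha\eps))$ time.
\item In directed graphs, it makes $\tO((1/\alpha+1/\eps)\OPT)$ queries and takes $\tO(\OPT/(\alpha\eps))$ time.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\eps\le1/100$ and $\lambda=\log(1/(\alpha\eps))$. For every good algorithm there is an instance with $(\alpha\eps)^{-O(1)}$ vertices on which its expected number of queries is
\[
\Omega\Bigl(\frac{1}{\alpha\eps}\cdot\frac{\OPT}{\lambda^2}\Bigr)\ \text{ in the undirected case,}\qquad
\Omega\Bigl(\Bigl(\frac1\alpha+\frac1\eps\Bigr)\frac{\OPT}{\lambda^2}\Bigr)\ \text{ in the directed case.}
\]
\end{theorem}

So the optimal ratio for queries is a product in undirected graphs and a sum in directed graphs. The optimal ratio for time is also determined, with one exception. For directed graphs with both $\alpha$ and $\eps$ small, we only place it between the sum and the product.

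\subsection{Model}

We use the query model of~\cite{BJT26} with $n$ unknown. The algorithm is given $s$ and $t$. For a vertex it has seen, it may query the in-degree, the out-degree, or any entry of the in- or out-neighbor list. In an undirected graph each vertex $v$ has a single list, of length $d(v)$. Graphs are unweighted and simple, with $m$ edges, and every vertex has an out-neighbor. Directed graphs may have self-loops. An \emph{arc} is a directed edge, or one of the two orientations of an undirected edge. Time bounds count exact arithmetic operations and random choices at unit cost.

\subsection{Technical Perspective}

\subsubsection{Issues with Existing Algorithms}

Let $\alpha$ and $\eps$ be constants, and consider the following undirected graph with $n=\Theta(K^3)$. The vertex $s$ is adjacent to a large hub of degree $K^3$. A path joins $s$ to a small hub of degree $K$, which a walk from $s$ reaches with probability $\Theta(1/K)$. The other neighbors of the hubs are leaves. The vertex $t$ has two such hubs of its own. Finally, a path from $s$ to $t$ contributes about $C/K^3$ to $\pi(s,t)$, for a large constant $C$. All these paths have length $O(\log K)$.

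In any undirected graph, $\pi(x,y)/d(y)\le1/\max\{d(x),d(y)\}$. Splitting walks at their first and last hub, we see that walks through hubs contribute $O(K^{-3})$, wherever the hub edges lead. So it suffices to read the paths and the hub degrees, and $\OPT=O(\log n)$.

In a directed graph, however, a fraction $O(1/K)$ of the arcs leaving the large hub of $s$ could be funneled into one arc entering the small hub of $t$. This would change the answer, so an algorithm that is good on directed graphs needs $\Omega(n^{1/3})$ queries here (apply Lemma~\ref{lem:dir}). By symmetry, exchanging $s$ and $t$ does not help.

A second issue appears when $\alpha$ is small. Push algorithms work on the vertices with large residue. But the variance of the sampling step is governed by the \emph{potential}, the total residue that a walk expects to collect. The two can differ by a factor $1/\alpha$, and the potential depends on unexplored parts of the graph.

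\subsubsection{Basic Idea for the Algorithm}

We push according to potential. If all potentials are at most $a$, then a few random walks from a vertex tell whether its potential is comparable to $a$. Pushing only from such vertices halves the bound, and we repeat.

In undirected graphs we do not stop when pushing becomes too expensive. We set the expensive residue aside as a \emph{piece} and continue with the rest. This splits the residue on each side into $\tO(1)$ pieces. For each pair of pieces we then sample walks in whichever direction has the smaller variance. In the example, walks go from the small hubs toward the large hubs, on both sides at once.

To show that this is optimal, we take edges that a competing algorithm rarely reads and attach them to a new vertex. We compare the graph in which this vertex absorbs the walk with the graph in which it passes the walk on. The difference can be bounded with absolute constants, for all $\alpha$ and $\eps$.

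\subsubsection{Why a Sum, and Why a Product}

Checking a claimed average takes $1/\eps$ samples, while estimating it takes $1/\eps^2$. Following a known route is cheap, while finding it can take $1/\alpha$ steps. In directed graphs these two losses do not multiply. If our walks read many new arcs, then the competitor must check many arcs too, since any of them could have been redirected toward $t$. In undirected graphs, the competitor may ignore regions where the walk has spread out thinly, and we cannot recognize such regions quickly.

\subsubsection{Relation to the Result in~\cite{BJT26}}

We take from~\cite{BJT26} the three-component structure, the doubling of a budget, the freezing of vertices to handle tiny probabilities, and the idea of funneling rarely read arcs. The guided push, the pieces, the undirected lower bound, the analysis of truncated walks, and Theorem~\ref{thm:lower} are new. Our proofs do not use any lemma of~\cite{BJT26}.

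\subsection{Paper Organization}

Section~\ref{sec:review} reviews push operations. Sections~\ref{sec:push} and~\ref{sec:alg} give the guided push and the full algorithm. Section~\ref{sec:instance} compares it with an arbitrary good algorithm and proves Theorem~\ref{thm:upper}. Section~\ref{sec:non} proves Theorem~\ref{thm:lower}.

\subsection{The use of generative AI}

This paper was written by an AI model.

\section{Review of Push Operations}\label{sec:review}

Let $\gamma=1-\alpha\ge1/2$. Let $P(u,v)=\gamma/\dout(u)$ for every arc $(u,v)$, and let $N=(I-P)^{-1}$. Then $N(u,v)$ is the expected number of visits to $v$ by a walk $v_0,v_1,\ldots$ from $u$, and $\pi=\alpha N$. The rows of $N$ sum to $1/\alpha$. For a set $F$ of arcs or edges, $H(u,F)$ is the probability that a walk from $u$ traverses a member of $F$.

\subsection{Backward Push and Its Invariant}

Backward push maintains a reserve $x\ge0$ and a residue $r\ge0$. A push at $v$ removes the amount $z=r(v)$, adds $z$ to $x(v)$, and adds $P(u,v)z$ to $r(u)$ for each in-neighbor $u$. We call $Nr$ the \emph{potential} of $r$. Since $N(I-P)=I$, the push lowers the potential by $z$ at $v$ and changes it nowhere else. Hence $x+Nr$ is invariant.

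The potential at $u$ is the expectation of $\sum_i r(v_i)$ along a walk from $u$. This is the complete-path estimator of~\cite{ALNO07}. We need two standard facts about it.

\begin{lemma}\label{lem:basic}
Let $r\ge0$.
\begin{enumerate}
\item If $Nr\le a$ on the support of $r$, then $Nr\le a$ everywhere.
\item Suppose $Nr\le a$, and let $\tau$ be a stopping time, possibly infinite. Let $Z$ be the sum of $r(v_i)$ over $i<\tau$, or over $i\ge\tau$. Then $\E[Z^2]\le2a\,\E[Z]$, for any distribution of $v_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, condition on the first visit to the support. For the second, use
\[
Z^2\le2\sum_{i\text{ counted}}r(v_i)\sum_{j\ge i}r(v_j).
\]
Whether $i$ is counted is determined by $v_0,\ldots,v_i$. Given these, the inner sum has expectation at most $a$.
\end{proof}

We write $\MoM(X,k)$ for the median of $O(\log(1/\beta))$ averages, each of $k$ independent copies of $X$. By the inequalities of Chebyshev and Chernoff, it is within $2\sqrt{\Var[X]/k}$ of $\E[X]$, except with a chosen failure probability $\beta$.

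\subsection{Forward Push and Its Invariant}

Forward push maintains row vectors $y,\mu\ge0$, initially zero except for $\mu(s)=1$. A push at $u$ removes $z=\mu(u)$, adds $z$ to $y(u)$, and adds $zP(u,v)$ to $\mu(v)$ for each out-neighbor $v$. This preserves $y+\mu N=N(s,\cdot)$. The \emph{mass} of $\mu$ is $\sum_u\mu(u)$, and its \emph{density} at $u$ is $\mu(u)/\dout(u)$.

For an arc set $F$, the function $\psi=H(\cdot,F)$ satisfies $\psi\ge P\psi$. So neither pushing nor removing residue increases $\mu\psi$, and at all times
\begin{equation}\label{eq:hit}
H(s,F)\ \ge\ \sum_u\mu(u)H(u,F)\ \ge\ \frac12\sum_{(u,v)\in F}\frac{\mu(u)}{\dout(u)}.
\end{equation}

\subsection{Undirected Graphs}

In an undirected graph, $N$ is self-adjoint for $\langle\phi,\psi\rangle=\sum_ud(u)\phi(u)\psi(u)$. A backward push on $r$ is the same operation as a forward push on $\mu(u)=d(u)r(u)$. Accordingly, the mass of $r$ means $\langle r,1\rangle$.

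The matrix $L=\operatorname{diag}(d)(I-P)$ is symmetric and positive definite, with
\[
\phi^\top L\phi=\alpha\sum_ud(u)\phi(u)^2+\gamma\sum_{uv\in E}(\phi(u)-\phi(v))^2,\qquad L^{-1}(u,v)=N(u,v)/d(v).
\]
We put $f=L^{-1}(\cdot,s)$ and $g=L^{-1}(\cdot,t)$.

From now on, the quantity to be estimated is $p=N(s,t)$ in directed graphs and $p=L^{-1}(s,t)$ in undirected graphs. In both cases it is a known multiple of $\pi(s,t)$.

\section{Push Guided by Random Walks}\label{sec:push}

In this section and the next, $B\ge2$ is a budget, and $\tO$ also hides powers of $\log B$.

\subsection{Basic Idea}

Algorithm~\ref{alg:push} starts from a residue on a single vertex. We denote its initial potential by $h$. The algorithm works in \emph{levels}. Each level has a value $a$, which is meant to bound the current potential.

\paragraph{Tests.}
Let $r^0$ be the residue at the start of the level. To \emph{test} $v$, we compute $\MoM(\sum_ir^0(v_i),2^{11})$ using walks from $v$. The $j$-th test of the run has failure probability $1/(100j^2B^2)$. For the rest of the level, $v$ is \emph{hot} if the result is at least $3a/16$, and \emph{cold} otherwise.

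\paragraph{Overflows.}
A vertex is \emph{opened} when it is first pushed. A counter $c$ adds up the in-degrees of the opened vertices. An \emph{overflow} occurs when opening a vertex would make $c$ exceed $B$.

\paragraph{Freezing.}
Suppose that $v$ is the $j$-th distinct vertex to be tested, and that its first test is in a level with value $a_v$. We \emph{freeze} $v$ once $a\le\alpha\eps a_v/(64j^2)$. Its current residue, and all residue it receives later, is then moved to a vector $r^\dagger$ of discarded residue.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\GPush(r,B)$}\label{alg:push}
$x\gets0$, $a\gets\infty$, $c\gets0$\;
\While{$r\ne0$}{
 $a\gets\min\{a/2,\ \|r\|_\infty/\alpha\}$ and $\rho\gets\alpha a/4$ \tcp*[r]{start a level}
 freeze the vertices that are due, and mark all vertices untested\;
 \While{\textup{an untested $v$ has $r(v)>\alpha a/4$, or a hot $v$ has $r(v)>\rho$}}{
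  \uIf{\textup{$v$ is untested}}{test $v$\;}
  \uElseIf{\textup{$v$ is not open and $c+\din(v)>B$}}{
   \lIf{\textup{$G$ is directed}}{\Return $(x,r,a)$}
   $\rho\gets2\rho$ and $c\gets0$\;}
  \Else{
   \lIf{\textup{$v$ is not open}}{open $v$ and add $\din(v)$ to $c$}
   push backward at $v$\;}
 }
 \lIf{\textup{this level had an overflow}}{move the residue on hot vertices to a new piece with label $a$}
 \If{\textup{some level has overflowed, the first with value $a_0$, and $\langle r,1\rangle\le\alpha a_0/4$}}{move all of $r$ to a last piece with label $a$\;}
}
\Return $(x,0,0)$ if $G$ is directed, and otherwise $x$ and the nonzero pieces\;
\end{algorithm}

As a safeguard, the run aborts if a residue exceeds $a$, or if a vertex is pushed more than $4/\alpha$ times in one level.

\subsection{Approximation Error}

If the pieces are $r_1,r_2,\ldots$, the invariant reads
\begin{equation}\label{eq:inv}
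h=x+Nr+\sum_iNr_i+Nr^\dagger .
\end{equation}

\begin{lemma}\label{lem:push}
Suppose that no test fails. Then the run does not abort, and the following hold.
\begin{enumerate}
\item Throughout a level, $Nr\le a$. In particular, a piece with label $a$ has potential at most $a$.
\item If $v$ is hot in a level with value $a$, then $h(v)\ge a/8$.
\item $Nr^\dagger\le(\eps/8)h$ at every vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction over the levels. The bound $Nr\le\|r\|_\infty/\alpha$ always holds, and this covers the first level. Suppose that $Nr^0\le a$. The potential never increases, so $Nr\le Nr^0\le a$ during the level. By Lemma~\ref{lem:basic}, each test has error at most $2\sqrt{2a^2/2^{11}}=a/16$. Thus hot vertices have $h\ge Nr^0\ge a/8$, and cold vertices have $Nr^0\le a/4$.

When the level ends, every vertex with residue above $\alpha a/4$ is cold. The residue on cold vertices has potential at most $a/4$ on its support, and hence everywhere. The remaining residue has potential at most $(\alpha a/4)/\alpha$. So $Nr\le a/2$, which completes the induction.

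We have $r\le Nr\le a$, and each push at $v$ lowers $(Nr)(v)$ by more than $\alpha a/4$. Hence the run does not abort.

Finally, let $v$ be the $j$-th tested vertex. Its residue once exceeded $\alpha a_v/4$, so \eqref{eq:inv} gives $N(\cdot,v)\le4h/(\alpha a_v)$. From the moment $v$ freezes, consider $r$ together with the residue discarded at $v$. Its potential never increases, and it starts at most $\alpha\eps a_v/(64j^2)$. As $N(v,v)\ge1$, this also bounds $r^\dagger(v)$. Therefore $Nr^\dagger\le\sum_j\eps h/(16j^2)\le\eps h/8$.
\end{proof}

The \emph{witness} of an overflow is the set of vertices opened since $c$ was last set to zero, together with the vertex that causes the overflow.

\begin{lemma}\label{lem:witness}
Suppose that no test fails, and that an overflow occurs with current values $a$ and $\rho$. Its witness has total in-degree more than $B$. Each vertex in the witness has $h\ge a/8$, and had residue above $\rho$ at some time.
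\end{lemma}
\begin{proof}
The degree bound holds by definition. Each vertex in the witness was hot in a level with value at least $a$. Those from the current level had residue above the current $\rho$, since $c$ is reset whenever $\rho$ doubles. If some come from earlier levels, then this is the first overflow of the level. In that case $\rho=\alpha a/4$, which is below all earlier thresholds.
\end{proof}

\subsection{Running Time}

\begin{lemma}\label{lem:time}
Whether or not tests fail, $\GPush$ creates $\tO(1)$ pieces and takes expected time $\tO(B/\alpha)$.
\end{lemma}
\begin{proof}
By the safeguard, residues are at most $a$. So a level has $O(\log(1/\alpha))$ overflows. Also $\langle r,1\rangle\le2ma$, so the run ends $O(\log(n/\alpha))$ levels after the first overflow. Hence there are $\tO(1)$ overflows and pieces. The open vertices therefore have total in-degree $\tO(B)$, and only $\tO(B)$ vertices ever receive residue.

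By freezing, a vertex is tested in $\tO(1)$ levels. A test takes expected time $\tO(1/\alpha)$. A vertex is pushed only in levels where it is tested, and $O(1/\alpha)$ times in each. Every level tests or freezes a vertex of largest residue. We store residues in search trees and priority queues. We represent $r^0$ by saving the old value of an entry when it first changes in the level. The total time is $\tO(B/\alpha)$.
\end{proof}

\subsection{Forward Push in Directed Graphs}

On the source side of a directed graph no tests are needed. We work in \emph{stages}. A stage sets $\rho$ to half the largest density, and pushes until all densities are at most $\rho$. We stop when $\mu=0$, or when opening a vertex would bring the total out-degree of the open vertices above $B$. In the second case, the witness consists of the open vertices and this vertex.

Suppose that $u$ is the $j$-th opened vertex, and that its first push has amount $z_u$. We freeze $u$ before the first stage at which the mass of $\mu$ is at most $\eps z_u/(16j^2)$. From then on its residue is moved to $\mu^\dagger$.

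\begin{lemma}\label{lem:forward}
This procedure takes time $\tO(B/\alpha)$. At the end, $N(s,\cdot)=y+\mu N+\mu^\dagger N$ and $(\mu^\dagger N)(t)\le\eps p/8$.
\end{lemma}
\begin{proof}
Let $U$ be the set of vertices pushed in a stage. The mass on $U$ starts at most $2\rho\sum_{u\in U}\dout(u)$, and a push at $u$ lowers it by at least $\alpha\rho\dout(u)$. So the stage costs $\tO(\sum_{u\in U}\dout(u)/\alpha)$. After the stage the total mass is at most $\rho m$, and $\rho$ at least halves. Thus each vertex freezes $O(\log(n/\eps))$ stages after it is opened. This gives the time bound.

The invariant gives $z_uN(u,t)\le p$, and $\mu^\dagger(u)\le\eps z_u/(16j^2)$. Summing over $j$ bounds the error.
\end{proof}

\section{Our \texttt{GuidedPPR} Algorithm}\label{sec:alg}

\subsection{Three-Component Structure}

For a budget $B$, we push from $s$, push from $t$, and sample walks. The result is a pair of random variables $X_1,X_2\ge0$ and a known number $\Lambda$.

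\paragraph{Directed graphs.}
Run $\GPush$ from $r(t)=1$, obtaining $(x,r,a)$. Run forward push from $s$, obtaining $y$ and $\mu$, and let $M$ be the mass of $\mu$. Start a walk from the distribution $\mu/M$. Let $\tau$ be the first time at which it has traversed $2B$ distinct arcs. Define
\[
X_1=x(s)+yr+M\sum_{i<\tau}r(v_i),\qquad X_2=M\sum_{i\ge\tau}r(v_i),\qquad\Lambda=Ma .
\]
If $M=0$, the sums are omitted. A sample of $X_1$ stops its walk at time $\tau$. As in multilevel Monte Carlo~\cite{Gil08}, we will take many samples of $X_1$ and few of $X_2$.

\paragraph{Undirected graphs.}
Run $\GPush$ from $r(s)=1/d(s)$, so that $h=f$. This gives a reserve $x$ and pieces $r_i$ with labels $a_i$ and masses $M_i$. Run it again from $r(t)=1/d(t)$, so that $h=g$. This gives $x'$ and pieces $r'_j$ with labels $a'_j$ and masses $M'_j$.

Consider a pair $(i,j)$. If $M_ia'_j\le M'_ja_i$, start a walk at $u$ with probability $d(u)r_i(u)/M_i$, and let $X_{ij}=M_i\sum_\ell r'_j(v_\ell)$. Otherwise, exchange the roles of the two pieces. Either way, $\E[X_{ij}]=\langle r_i,Nr'_j\rangle$. With independent $X_{ij}$ and $r'=\sum_jr'_j$, define
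\[
X_1=x'(s)+\langle x,r'\rangle+\sum_{i,j}X_{ij},\qquad X_2=0,\qquad\Lambda=\max_{i,j}\min\{M_ia'_j,\,M'_ja_i\}.
\]
If there is no pair, then $\Lambda=0$.

\begin{lemma}\label{lem:sample}
Suppose that no test fails, and let $p_i=\E[X_i]$. Then
\[
(1-\eps/4)p\le p_1+p_2\le p\qquad\text{and}\qquad\Var[X_i]\le2\Lambda p_i .
\]
\end{lemma}
\begin{proof}
In the directed case, the two invariants give
\[
p=x(s)+yr+\mu Nr+\bigl[\mu^\dagger Nr+(Nr^\dagger)(s)\bigr].
\]
Since $Nr\le N(\cdot,t)$, Lemmas~\ref{lem:push} and~\ref{lem:forward} bound each bracketed term by $\eps p/8$.

In the undirected case, $p=g(s)=x'(s)+\langle f,r'\rangle+(Nr'^\dagger)(s)$, and the last term is at most $\eps p/8$. Expanding $f$ by \eqref{eq:inv} gives
\[
\langle f,r'\rangle=\langle x,r'\rangle+\sum_{i,j}\langle r_i,Nr'_j\rangle+\langle Nr^\dagger,r'\rangle .
\]
The last term is at most $(\eps/8)\langle f,r'\rangle\le\eps p/8$.

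In both cases, each random term is a mass $M$ times a walk sum, for a residue of potential at most $a$, where $Ma\le\Lambda$. By Lemma~\ref{lem:basic}, its variance is at most $2\Lambda$ times its mean.
\end{proof}

\subsection{Adaptive Rounds}

Algorithm~\ref{alg:main} doubles the budget until a rough estimate shows that $\Lambda$ is small enough. All query answers are cached. Each call to $\MoM$ shown there has failure probability $1/(100B^2)$, and $C_0$ is a large absolute constant.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\GPPR(s,t,\alpha,\eps)$}\label{alg:main}
\KwOut{estimate of $p$}
\For{$B=2,4,8,\ldots$}{
 run the pushes from scratch with budget $B$; if a run aborts, go to the next round\;
 \lIf{$\Lambda=0$}{\Return the constant $X_1+X_2$}
 $\hat p_i\gets\MoM(X_i,B)$ for $i=1,2$;\quad $\hat p\gets\hat p_1+\hat p_2$;\quad $\xi\gets\Lambda/B$\;
 \lIf{$16\xi>\eps\hat p$}{go to the next round}
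 $k_i\gets\lceil2^{11}\Lambda(2\hat p_i+8\xi)/(\eps\hat p)^2\rceil$ for $i=1,2$\;
 \emph{final step:} compute $\MoM(X_1,k_1)+\MoM(X_2,k_2)$; if $G$ is directed, go to the next round as soon as this step exceeds $C_0(1/\alpha+1/\eps)B\log B$ queries\;
 \Return the result of the final step\;
}
\end{algorithm}

A round is \emph{sound} if none of its calls to $\MoM$ fails, including the tests. In this definition we imagine the final step run to completion. A round is sound except with probability at most $1/(10B^2)$.

\subsection{Goodness}

\begin{lemma}\label{lem:good}
$\GPPR$ is good. Round $B$ takes expected time $\tO(B/(\alpha\eps))$. In directed graphs it makes $\tO(B/\alpha+B/\eps)$ queries in expectation.
\end{lemma}
\begin{proof}
With probability more than $2/3$, all rounds are sound. Consider a sound round. If $\Lambda=0$, its output is valid by Lemma~\ref{lem:sample}. Otherwise,
\begin{equation}\label{eq:pilot}
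|\hat p_i-p_i|\le2\sqrt{2\xi p_i}\le p_i/2+4\xi .
\end{equation}
So $p_i\le2\hat p_i+8\xi$, and each call in the final step has error at most $2\sqrt{2\Lambda p_i/k_i}\le\eps\hat p/16$. If the final step is reached, then $8\xi\le\hat p/4$, and \eqref{eq:pilot} gives $\hat p\le2p$. Including the bias from Lemma~\ref{lem:sample}, the total error is at most $\eps p/2$.

In any round, sound or not, $16\xi\le\eps\hat p$ implies $k_i=O(B/\eps)$. One sample takes expected time $\tO(1/\alpha)$. The cost bounds now follow from Lemmas~\ref{lem:time} and~\ref{lem:forward} and the limit on queries in the final step.
\end{proof}

\section{Lower Bound on Every Instance}\label{sec:instance}

Fix an instance, let $T=\OPT$, and let $\cA$ be a good algorithm that makes at most $T$ queries on it in expectation. We show that $\GPPR$ stops once $B$ is a large constant times $T$.

\paragraph{Notations.}
For an edge $e$, let $w(e)$ be the probability that $\cA$ reads a list entry holding $e$, at either endpoint. Both arcs of an undirected edge inherit this value. So the sum of $w$ over all arcs is at most $2T$. An arc set $F$ is \emph{cheap} if $\sum_{e\in F}w(e)\le1/20$. An arc is \emph{expensive} if $w(e)>1/40$. There are at most $80T$ expensive arcs. The other arcs can be greedily partitioned into at most $81T$ cheap sets.

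\begin{lemma}\label{lem:close}
Let $G'$ be a graph in the class, obtained from $G$ by rewiring the edges of two cheap sets to new vertices. Suppose that the old vertices keep their degrees and all their other list entries. Then the value $p'$ of $G'$ satisfies $|p'-p|\le4\eps p$.
\end{lemma}
\begin{proof}
With the same random bits, the runs of $\cA$ on $G$ and $G'$ differ with probability at most $1/10$. Since $1/3+1/3+1/10<1$, some output is valid for both graphs. Thus $|p'-p|\le\eps(p+p')\le2\eps p+|p'-p|/2$.
\end{proof}

\subsection{Directed Graphs}

\begin{lemma}\label{lem:dir}
In the directed case, let $F$ and $\{(u_0,y_0)\}$ be cheap. Then $H(s,F)\,N(y_0,t)\le256\eps p$.
\end{lemma}
\begin{proof}
Let $F'=F\cup\{(u_0,y_0)\}$ and $\psi=H(\cdot,F')$. Choose $e_*\in F'$ whose head $y$ maximizes $N(y,t)$. Add a vertex $z$. Replace each $e=(u,v)\in F'$ by arcs $(u,e^+)$, $(e^+,z)$, and $(e^-,v)$, with new vertices $e^+$ and $e^-$. In $G_0$, the only arc out of $z$ is a self-loop. In $G_1$, it is $(z,e_*^-)$.

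Let $k(v)$ be the expected number of visits to $t$ that a walk from $v$ in $G$ makes before it traverses $F'$. By the choice of $y$, we have $N(y,t)\le k(y)+\psi(y)N(y,t)$. Also $1-\psi(y)\ge\alpha$. In $G_1$, a walk that enters some $e^+$ reaches $y$ three steps later if it survives. Hence
\[
N_{G_1}(y,t)=\frac{k(y)}{1-\gamma^3\psi(y)}\ge\frac{(1-\psi(y))N(y,t)}{1-\psi(y)+3\alpha}\ge\frac{N(y_0,t)}4 .
\]
The value of $G_0$ is $k(s)$, and the value of $G_1$ is $k(s)+\gamma^3\psi(s)N_{G_1}(y,t)$. Their difference is at least $H(s,F)N(y_0,t)/32$. By Lemma~\ref{lem:close}, it is at most $8\eps p$.
\end{proof}

\subsection{Undirected Graphs}

In an undirected graph, a walk that enters the new vertex may leave it toward either side. This explains the minimum in the next lemma. The proof uses the Dirichlet principle for electrical networks~\cite{LP16}, in the elementary form $1/L^{-1}(z,z)=\min\{\phi^\top L\phi:\phi(z)=1\}$.

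\begin{lemma}\label{lem:undir}
In the undirected case, let $F_s$ and $F_t$ be cheap. Suppose that $f\ge a>0$ at the tail of every arc in $F_s$, and $g\ge b>0$ at the tail of every arc in $F_t$. Then
\[
\min\{b\,H(s,F_s),\ a\,H(t,F_t)\}\le2^{13}\eps p .
\]
\end{lemma}
\begin{proof}
Replace $F_s$ and $F_t$ by their underlying edge sets. This can only increase $H_s=H(s,F_s)$ and $H_t=H(t,F_t)$. We may assume that both are positive.

\paragraph{The capacity of one side.}
Let $F=F_s$, and let $d_F(u)$ count the edges of $F$ at $u$. For $\kappa\in\{1,2\}$, define
\[
\mathcal E_\kappa(\phi)=\alpha\sum_ud(u)\phi(u)^2+\gamma\sum_{uv\in E\setminus F}(\phi(u)-\phi(v))^2+\gamma\kappa\sum_ud_F(u)(1-\phi(u))^2 .
\]
Let $\Delta$ be the matrix of the first two sums, and let $A_\kappa=\Delta+\gamma\kappa\operatorname{diag}(d_F)$. The minimizer $\psi_\kappa$ of $\mathcal E_\kappa$ solves $A_\kappa\psi_\kappa=\gamma\kappa d_F$, and the minimum is
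\[
C_\kappa=\gamma\kappa\sum_ud_F(u)(1-\psi_\kappa(u)).
\]
Clearly $C_1\le C_2$. For $\kappa=1$, the equation is the first-step recurrence for $H(\cdot,F)$, so $\psi_1=H(\cdot,F)$. In particular $1-\psi_1\ge\alpha$, and $C_1\ge\alpha|F|$.

The matrix $A_\kappa$ is strictly diagonally dominant with nonpositive off-diagonal entries, so its inverse is nonnegative. From $A_21\ge2\gamma d_F$ and $A_2(2\psi_1)\ge2\gamma d_F$, we get $\psi_2\le1$ and $\psi_2\le2\psi_1$. Moreover,
\[
(L\psi_2)(u)=(\Delta\psi_2)(u)+\gamma\sum_{v:uv\in F}(\psi_2(u)-\psi_2(v))=\gamma\sum_{v:uv\in F}(2-\psi_2(u)-\psi_2(v)).
\]
Multiplying by $f^\top=L^{-1}(s,\cdot)$ gives
\[
\psi_2(s)=\gamma\sum_{uv\in F}(f(u)+f(v))(2-\psi_2(u)-\psi_2(v))\ge aC_2/2 .
\]
Writing $C_s$ for $C_1$, we have shown that $\alpha|F_s|\le C_s\le4H_s/a$. In the same way, $\alpha|F_t|\le C_t\le4H_t/b$.

\paragraph{Two modified graphs.}
Add a vertex $z$. Replace each edge $uv\in F_s\cup F_t$ by two paths of length two, one from $u$ to $z$ and one from $v$ to $z$, with new middle vertices. Call the result $G_1$. Obtain $G_0$ from $G_1$ by attaching $J$ new leaves to $z$.

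Until a walk reaches $z$, it behaves identically in $G_0$ and $G_1$. Let $\eta_s$ and $\eta_t$ be the probabilities of reaching $z$ from $s$ and from $t$. A walk behaves as in $G$ until it enters a middle vertex, and then moves to $z$ with probability $\gamma/2$. So $\eta_s\ge H_s/4$ and $\eta_t\ge H_t/4$.

Split a walk from $s$ at its first visit to $z$, and use $L_{G_i}^{-1}(z,t)=L_{G_i}^{-1}(t,z)=\eta_tL_{G_i}^{-1}(z,z)$. This shows that the value of $G_i$ is
\[
\bar p+\eta_s\eta_tL_{G_i}^{-1}(z,z),
\]
where $\bar p$ does not depend on $i$. Now $L_{G_0}^{-1}(z,z)\le1/(\alpha J)$. Letting $J\to\infty$, Lemma~\ref{lem:close} yields
\begin{equation}\label{eq:gain}
H_sH_t\,L_{G_1}^{-1}(z,z)\le128\eps p .
\end{equation}

\paragraph{A test function.}
Let $\phi=\max\{H(\cdot,F_s),H(\cdot,F_t)\}$ on the old vertices, and $\phi=1$ on the new ones. Each term of $\phi^\top L_{G_1}\phi$ that involves an old vertex is bounded by the corresponding terms of the two minimal energies $C_s$ and $C_t$. The new vertices have total degree $6|F_s\cup F_t|$. Hence
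\[
\frac1{L_{G_1}^{-1}(z,z)}\le C_s+C_t+6\alpha|F_s\cup F_t|\le7(C_s+C_t)\le56\max\{H_s/a,\ H_t/b\}.
\]
With \eqref{eq:gain}, this gives $\min\{aH_t,bH_s\}\le56\cdot128\,\eps p$.
\end{proof}

\subsection{Efficiency}

We first turn an overflow into a cheap set. The statement also holds with $t$ in place of $s$.

\begin{lemma}\label{lem:mass}
Let $B\ge400T$. Let $\mu$ be part of a forward residue from $s$, with mass $M$ and all densities at most $2\rho$. Let $U$ be a set of total out-degree more than $B$, whose vertices each had density above $\rho$ at some time. Then some cheap set $F$, with all tails in $U$ or in the support of $\mu$, has $H(s,F)\ge M/(640T)$.
\end{lemma}
\begin{proof}
Suppose that $M<320T\rho$. Some arc $e$ out of $U$ is not expensive, and \eqref{eq:hit} gives $H(s,\{e\})\ge\rho/2$.

Otherwise, give each arc out of the support the density of its tail as a weight. The expensive arcs have weight at most $160T\rho\le M/2$. So one of $81T$ cheap sets has weight at least $M/(162T)$, and we apply \eqref{eq:hit}.
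\end{proof}

\begin{lemma}\label{lem:lambda}
If $B\ge400T$ and no test fails, then $\Lambda=O(\eps pT)$.
\end{lemma}
\begin{proof}
Assume $\Lambda>0$. In the directed case, both pushes then ran out of budget. By Lemma~\ref{lem:witness}, more than $B$ arcs enter vertices with $N(\cdot,t)\ge a/8$. One of them is not expensive. So Lemma~\ref{lem:dir} gives
\begin{equation}\label{eq:q}
H(s,F)\le q:=2^{11}\eps p/a\qquad\text{for every cheap }F .
\end{equation}
Apply Lemma~\ref{lem:mass} to the forward witness and the residue at the start of the last stage. This residue has mass at least $M$. Hence $M\le640Tq$, as required.

In the undirected case, we claim that each piece $r_i$ has a cheap set $F$ with $H(s,F)\ge M_i/(640T)$ and $f\ge a_i/8$ at all tails. Consider first a piece made from the hot vertices of a level. If the last overflow of that level had threshold $\rho$, then $r_i\le2\rho$. So the claim follows from Lemmas~\ref{lem:push}, \ref{lem:witness}, and~\ref{lem:mass}. For the last piece, take an arc $e$ that is not expensive and leaves the witness of the first overflow. Its tail has $f\ge a_0/8\ge a_i/8$, and $H(s,\{e\})\ge\alpha a_0/8\ge M_i/2$.

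The same holds on the side of $t$. Lemma~\ref{lem:undir} now gives $\min\{M_ia'_j,M'_ja_i\}=O(\eps pT)$ for every pair.
\end{proof}

The next lemma is the reason for the sum in the directed case.

\begin{lemma}\label{lem:range}
In the directed case, suppose that $B\ge400T$, no test fails, and $\Lambda>0$. For a walk started from $\mu/M$, let $\ell$ count the distinct arcs it traverses that are not expensive. Then $M\cdot\E[\min\{\ell,B\}]\le8Bq$, with $q$ as in \eqref{eq:q}.
\end{lemma}
\begin{proof}
Let $\Psi(F)=\sum_u\mu(u)H(u,F)$. By \eqref{eq:hit} and \eqref{eq:q}, we have $\Psi(F)\le q$ whenever $F$ is cheap. Choose $F$ by including each arc that is not expensive independently with probability $1/B$. By Markov's inequality, $F$ is cheap with probability at least $9/10$.

The difference $\Psi(F)-\Psi(F\setminus\{e\})$ is $M$ times the probability that the walk meets $F$ in $e$ alone. These differences sum to at most $\Psi(F)$. For $e\in F$, the difference is at most $\Psi(\{e\})\le q$. The Efron--Stein inequality~\cite[Theorem 3.1]{BLM13} therefore gives
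\[
\Var[\Psi(F)]\le\E\sum_e\bigl(\Psi(F)-\Psi(F\setminus\{e\})\bigr)^2\le q\,\E[\Psi(F)].
\]
If $\E[\Psi(F)]>4q$, Chebyshev's inequality would give $\Pr\{\Psi(F)\le q\}\le4/9$, a contradiction. Thus
\[
4q\ge\E[\Psi(F)]=M\,\E[1-(1-1/B)^\ell]\ge M\,\E[\min\{\ell,B\}]/(2B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $B\ge CT$ for a large constant $C$. We show that round $B$ returns, except with probability $O(1/B^2)$. Assume that the tests and the estimates $\hat p_i$ do not fail, and that $\Lambda>0$. Lemma~\ref{lem:lambda} gives $\xi\le\eps p/100$. By \eqref{eq:pilot} we then have $\hat p\ge p/3$, so the final step is reached. This settles the undirected case.

In the directed case, we must also respect the limit on queries. There are fewer than $B$ expensive arcs, so $\tau<\infty$ implies $\ell\ge B$. By Lemma~\ref{lem:range},
\[
p_2\le Ma\Pr\{\tau<\infty\}\le8qa=O(\eps p).
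\]
Hence $k_2=O(1+\Lambda/(\eps p))=O(B)$. The $O(B\log B)$ walks for $X_2$ have geometric lengths. Their total length is $O(B\log B/\alpha)$, except with probability $O(1/B^2)$.

For $X_1$ we have $k_1=O(1+Ma/(\eps^2p))$. Thanks to caching, each distinct arc costs at most two queries, so the expensive arcs cost $O(B)$ in total. A truncated walk uses at most $2\min\{\ell,B\}$ other arcs. By Lemma~\ref{lem:range}, the sum of these bounds over all $O(k_1\log B)$ walks has expectation
\[
O\bigl((B+Bqa/(\eps^2p))\log B\bigr)=O(B\log B/\eps).
\]
The terms are independent and at most $2B$. By a Chernoff bound, the sum is $O(B\log B/\eps)$ except with probability $O(1/B^2)$. So the limit is respected if $C_0$ is large enough.

By Lemma~\ref{lem:good}, the rounds with $B=O(T)$ have the claimed total cost. A later round $B$ is reached with probability $O(1/B^2)$, so the later rounds add no more than this. Finally $T=O(m)$, so $\log T=O(\log n)$.
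\end{proof}

\section{Instance-Non-Optimality for Small $\alpha$ and $\eps$}\label{sec:non}

We now prove Theorem~\ref{thm:lower}. Our instance-smart algorithms compare parts of the input with a fixed graph $G$. If they find a mismatch, they read everything and compute the exact answer. Otherwise they output a fixed number. Such an algorithm is good if that number is valid for every graph that passes the checks with probability at least $1/3$.

In the other direction, suppose that a good algorithm makes at most $q$ expected queries on each graph in a family. Stopping it after $100q$ queries loses at most $1/100$ of its success probability. So it suffices to consider a fixed number of queries.

\subsection{Directed Graphs}

In both constructions, $t$ and a sink $t'$ have a self-loop as their only outgoing arc.

\paragraph{A factor $1/\eps$.}
Let $D=\lceil10^4/\eps^2\rceil$ and $b\in\{0,1\}^D$. The source points to $u_1,\ldots,u_D$, and there are further vertices $u'_1,\ldots,u'_D$. If $b_i=1$, we add the arcs $(u_i,t)$ and $(u'_i,t')$. Otherwise we add $(u_i,t')$ and $(u'_i,t)$. These arcs have position $i$ in the lists of $t$ and $t'$. Then $\pi(s,t)=\gamma^2\sum_ib_i/D$, and each query reveals at most one bit.

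Draw the bits independently, with mean $1/2$ or with mean $1/2+3\eps$. With probability at least $0.99$, their average is within $\eps/10$ of the mean. Then the two cases have no valid output in common, and $\pi(s,t)\ge1/16$. Each bit contributes $O(\eps^2)$ to the Kullback--Leibler divergence between the two cases. So every good algorithm needs $\Omega(1/\eps^2)$ queries on one of these graphs.

An instance-smart algorithm checks $\dout(s)$ and the out-lists of $t$ and $t'$. For $O(1/\eps)$ random indices $i$, it checks the $i$-th out-neighbor of $s$ and the out-list of that neighbor. A graph that passes with probability at least $1/3$ differs in at most $\eps D/32$ indices. Its PPR is then within $\eps/32\le\eps\pi(s,t)/2$ of $\pi(s,t)$. Thus $\OPT=O(1/\eps)$.

\paragraph{A factor $1/\alpha$.}
We may now assume that $\alpha$ is below a small constant. Let $K=2^k$ be the largest power of two with $\alpha(k+4)\le1/(128K)$. Choose $j$ so that $\beta=(\gamma/2)^{j+1}$ lies in $[\eps/(16K),\eps/(4K)]$.

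The source points to $t$ and to a vertex $y$. The vertex $y$ points to the root of a complete binary out-tree with $K$ leaves, and to the start of a path $c_1\to\cdots\to c_j\to t$. Every leaf and every $c_i$ has an arc back to $y$. There are also $K$ dummy vertices pointing to $t'$. Call this graph $G_0$. For $1\le i\le K$, obtain $G_i$ by exchanging the heads of the arcs out of the $i$-th leaf and the $i$-th dummy. All degrees are preserved, and in every case
\[
\pi(s,t)=(\gamma/2)(1+\pi(y,t)).
\]

An excursion from $y$ reaches $t$ with probability $\beta$. In $G_0$, it stops before reaching $y$ or $t$ with probability at most $\alpha(k+4)$. So in $G_0$ we have $\pi(y,t)\ge\beta/(\beta+\alpha(k+4))\ge4\eps$.

An instance-smart algorithm for $G_i$ reads both lists of $s,t,c_1,\ldots,c_j$. It also reads the out-lists along the path from $y$ through the $i$-th leaf to $t'$. In any graph that passes, a walk from $y$ can reach $t$ only through the arc $(y,c_1)$. Each excursion ends in $t'$ with probability at least $\gamma^{k+2}/(2K)\ge1/(4K)$. Hence $\pi(y,t)\le4K\beta\le\eps$, and $\gamma/2$ is a valid output. So $\OPT=O(k+j)=O(\lambda)$ on $G_i$.

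No output is valid for both $G_0$ and $G_i$. Suppose that a good algorithm makes at most $K/100$ expected queries on every $G_i$ with $i\ge1$. In its first $K/10$ queries on $G_0$, some index $i$ is touched with probability at most $1/10$. On $G_0$, it then gives an output valid for $G_i$ with probability at least $2/3-1/10-1/10>1/3$. This is a contradiction. The ratio is therefore $\Omega(K/\lambda)=\Omega(1/(\alpha\lambda^2))$.

\subsection{Undirected Graphs}

Here one instance must force both factors. We build it from the welded trees of Childs et al.~\cite{CCD03}.

\paragraph{The construction.}
Let $K=2^k$ be the least power of two that is at least $\max\{2^{10},1/\alpha\}$. Let $K'=2^{k'}$ be the least power of two that is at least $CK^3/\eps^2$, for a large constant $C$. Let $D=(K')^3$. Choose a power of two $\eta\in[8\eps,16\eps]$, and let $\sigma$ be either $\sigma_0=1/K$ or $\sigma_1=(1+\eta)/K$.

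Join $s$ to the roots of $D$ complete binary trees. Of these, $\sigma D$ are \emph{shallow}, with depth $k$, and the rest are \emph{deep}, with depth $k'$. Give $t$ its own $D$ trees in the same way. Add a cycle through all shallow leaves that alternates between the side of $s$ and the side of $t$. Add another such cycle through all deep leaves. We call the edges of these cycles \emph{welds}. Every tree vertex now has degree three. The side, type, and depth of the walk form a Markov chain that does not depend on the welds. We regard $s$ and $t$ as having depth $-1$.

\begin{lemma}\label{lem:value}
We have $N(s,s)+N(s,t)\le3$ and $N(s,t)=\Theta(1/K)$. Changing $\sigma_0$ to $\sigma_1$ multiplies $N(s,t)$ by at least $1+4\eps$.
\end{lemma}
\begin{proof}
Let $R$ and $Y$ be the probabilities that a walk from $s$ next visits $\{s,t\}$ at $s$ and at $t$, respectively. Both are affine in $\sigma$. By symmetry,
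\[
N(s,s)+N(s,t)=\frac1{1-R-Y},\qquad N(s,t)=\frac{Y}{(1-R-Y)(1-R+Y)}.
\]

Consider an undiscounted excursion that enters a shallow tree. Collapsing vertices of equal side and depth gives a path. If its first edge has resistance $1$, its total resistance is $2(2-2^{-k})+2^{-k-1}<4$. So the excursion ends at $t$ with probability at least $1/4$. By the formula for mean return times, its expected length is less than $6K$. Thus it reaches $t$ within $48K$ steps with probability at least $1/8$. Since $\alpha K=O(1)$, the discounted excursion reaches $t$ with probability $\Omega(1)$.

In a deep tree, the depth increases with probability $2/3$. By gambler's ruin, an excursion returns to $s$ before it meets a leaf with probability at most $1/2$. From a leaf, it climbs to depth $-1$ before meeting another leaf with probability at most $1/K'$. It makes at most $1/\alpha\le K$ leaf visits in expectation. So a deep excursion reaches $t$ with probability at most $K/K'$, and reaches $\{s,t\}$ with probability at most $1/2+K/K'$.

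It follows that $R+Y\le0.51$ and $Y=\Theta(1/K)$. For large $C$, changing $\sigma_0$ to $\sigma_1$ multiplies $Y$ by at least $1+0.9\eta$. It changes $R\pm Y$ by at most $2\eta/K$. Hence $N(s,t)$ grows by a factor of at least $1+\eta/2$.
\end{proof}

\begin{lemma}\label{lem:smart}
Every graph in this family has $\OPT=O(\lambda^2K/\eps)$.
\end{lemma}
\begin{proof}
Let $\omega(u)=N(s,u)+N(t,u)$, and let $\phi=\omega/d=f+g$. The function $\phi$ depends only on type and depth. It satisfies $\phi=P\phi$ outside $\{s,t\}$, and $\phi\le3/D$ at $s$ and $t$. So $\phi\le3/D$ everywhere, and the $O(\sigma DK)$ shallow vertices have total $\omega$-weight $O(1)$.

There are at least $DK'$ deep leaves, and $\sum_u\omega(u)\le2K$. So $\phi\le K/(K'D)$ at the deep leaves. The function $2^{-j}$ of the depth $j$ is harmonic inside a tree. By the maximum principle, a deep vertex $u$ at depth $j$ has
\[
\omega(u)\le3(2^{1-j}+K/K')/D .
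\]
Call it \emph{remote} if $2^{-j}\le K/K'$. A remote vertex has $\omega\le9K/(K'D)$. The other deep vertices have total weight $O(1)$ per depth.

The \emph{items} to be checked are of two kinds. Each tree vertex $u$ that is not remote is an item of weight $\omega(u)$, consisting of its degree and its list. Each list entry of $s$ or $t$ is an item of weight $3/D$. The total weight is $O(\lambda)$. Let $\kappa=c\eps/K$ for a small constant $c$. The algorithm checks $d(s)$ and $d(t)$, and then checks $O(\lambda/\kappa)$ items sampled in proportion to weight. It reaches an item along its tree path in $O(\lambda)$ queries, checking each step. If everything matches, it outputs $\pi(s,t)$.

Suppose that an undirected graph $G'$ passes with probability at least $1/3$. Then the items that differ in $G'$ have total weight at most $\kappa$. Let $h=N(\cdot,t)$ and $h'=N_{G'}(\cdot,t)$, with $h'=0$ on vertices missing from $G'$. Then $0\le h'\le h'(t)$. Since $G'$ is undirected,
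\[
\sum_vh'(v)\le\sum_vd_{G'}(v)h'(v)=D/\alpha\le DK .
\]

On the vertices of $G$, let $\zeta=(I-P)(h'-h)$, so that $h'-h=N\zeta$. We have $\zeta(u)=0$ if the degree and list of $u$ are unchanged. At any tree vertex, $|\zeta(u)|\le h'(t)$. At $s$ and $t$, each changed entry contributes at most $h'(t)/D$ to $|\zeta|$. Over the remote vertices, $\sum_u|\zeta(u)|\le2\sum_vh'(v)\le2DK$. So for $v\in\{s,t\}$ and large $C$,
\[
|h'(v)-h(v)|\le\kappa h'(t)+18K^2/K'\le\kappa(h'(t)+1).
\]
Taking $v=t$ gives $h'(t)\le4$. Taking $v=s$ then gives $|h'(s)-h(s)|\le5\kappa\le\eps h(s)/2$, by Lemma~\ref{lem:value}. Hence the output is valid for $G'$.
\end{proof}

\begin{lemma}\label{lem:general}
Every good algorithm makes $\Omega(K^2/\eps^2)$ expected queries on some graph in this family.
\end{lemma}
\begin{proof}
Choose the two cycles and the orders of all lists uniformly at random. Give the tree vertices distinct random labels from a fixed large set. By Lemma~\ref{lem:value}, a good algorithm distinguishes $\sigma_0$ from $\sigma_1$ with constant advantage. We show that $q=cK^2/\eps^2$ queries cannot do so, for a small constant $c$. When a vertex is discovered, we reveal for free which of its entries leads back.

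\paragraph{An idealized process.}
In the idealized process, each new entry in the list of $s$ or $t$ leads to the root of a new \emph{component}. The component is shallow with probability $\sigma$, independently of the others. Each new weld leads to a leaf of a new tree of the same type. Thus the queries in a component explore a subtree of an infinite binary tree of addresses. In the real graph, an entry or weld leads to an already touched tree with probability $O(q/(\sigma D))$. Sampling without replacement changes the probability of a type by $O(q/D)$. So the two processes can be coupled, with total error $O(q^2K/D)$.

A \emph{hit} is a query at a tree vertex that returns $s$ or $t$. In a shallow component, a fixed address is a first hit only if its last $k+1$ steps all go upward. Each step chooses between two entries in random order, at most one of which goes upward. So this has probability at most $1/K$. In a deep component the bound is $1/K'$. Until a hit occurs, the answers carry no information about the type. At a further coupling error of $O(q/K')$, we may therefore assume that deep components have no hits. For large $C$, both errors are negligible.

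\paragraph{Information per query.}
We reveal the type of a component at its first hit, or after $K/2$ queries in it, whichever comes first. From then on, its answers have the same distribution under $\sigma_0$ and $\sigma_1$.

Consider a query in a component of unrevealed type. Given that the component is shallow, let $\theta$ be the probability that its previously queried addresses contain no hit. Let $\nu\le1/K$ be the probability that they contain none and the new address is a hit. The components are independent. So, given the history, the query is a hit with probability
\[
\frac{\sigma\nu}{1-\sigma+\sigma\theta}.
\]
This is $O(1/K^2)$, and it changes by a factor $1+O(\eps)$ between $\sigma_0$ and $\sigma_1$. Hence the query contributes $O(\eps^2/K^2)$ to the Kullback--Leibler divergence.

A type revealed after $K/2$ queries is shallow with probability $\sigma\theta/(1-\sigma+\sigma\theta)$. In the same way, this contributes $O(\eps^2/K)$, and it happens at most $2q/K$ times. By the chain rule, the total divergence is $O(q\eps^2/K^2)=O(c)$. Pinsker's inequality completes the proof.
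\end{proof}

Lemmas~\ref{lem:smart} and~\ref{lem:general} give the ratio $\Omega(K/(\eps\lambda^2))$. Since $K\ge1/\alpha$, this completes the proof of Theorem~\ref{thm:lower}.

\appendix
\section{Extension to a General $\delta$}

Theorem~\ref{thm:upper} also holds when the allowed error is $\eps\max\{p,\delta\}$ for a given threshold $\delta$, with $\OPT$ defined for that task. The proof of Lemma~\ref{lem:close} then gives $|p'-p|\le4\eps(p+\delta)$. So the bounds of Section~\ref{sec:instance} hold with $p+\delta$ in place of $p$. In the algorithm, we add $\delta$ to $X_1$ and subtract it from the output. Lemma~\ref{lem:sample} then holds for $p+\delta$ as well. By the proof of Lemma~\ref{lem:good}, the error is at most $\eps(p+\delta)/2\le\eps\max\{p,\delta\}$.

\end{document}
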